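\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mc}{\mathscr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\LX}{\mc{L}_{\mathrm{X}}}
\newcommand{\Rreg}{\mc{R}_{\mathrm{reg}}}

\title{Analytic density of rational realizations of $n_3$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N20, 14G05; Secondary 14J27, 14J28, 05B30}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We study when a real realization of an $n_3$ configuration is a limit of rational ones. We prove that this is always so for the cyclic configuration with lines $\{i,i+1,i+3\}$, for every $n\geq 9$. The case $n=10$ is the one left open by Sink, so analytic density holds for all $10_3$ configurations. For an arbitrary $n_3$ configuration, we show that one sufficiently general rational point forces density in its connected component of the regular real locus. For almost all $n_3$ configurations, we approximate every real realization except possibly those satisfying $n+1$ explicit sign conditions.
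\end{abstract}

\maketitle

\section{Introduction}
An \emph{$n_3$ configuration} $\mc L$ consists of $n$ \emph{points} and $n$ triples of points, called \emph{lines}, such that every point belongs to three lines and no two lines share two points. A \emph{realization} over a field $k$ puts the points in $\PP^2(k)$ so that the collinear triples are exactly the lines of $\mc L$. The realizations form a quasiprojective variety $V$ over $\QQ$. Fixing a projective frame gives $V\cong\mc R(\mc L)\times\mathrm{PGL}(3)$, where $\mc R(\mc L)$ is the \emph{realization space}. We write $\Rreg(\mc L)$ for its \emph{regular locus}, where the $n$ collinearity equations have independent differentials. This locus is smooth of dimension $n-8$.

Gr\"unbaum conjectured that an $n_3$ configuration which can be drawn over $\RR$ can be drawn over $\QQ$ (see \cite{Gru}), and Sturmfels and White \cite{SW} found rational drawings for $n=11,12$. One can ask for much more: is \emph{every} real realization a limit of rational ones? Sturmfels \cite{Stu} raised this question for a particular $10_3$ configuration. Sink \cite[Theorems 1.1 and 1.2]{Sink} gave a positive answer for nine of the ten $10_3$ configurations. The tenth, $\LX$, is the only one whose realization space is birational to a K3 surface of discriminant $-11$. There he obtained only Zariski density, because the sections of his elliptic fibration miss a real component of some fibers. We settle this case and extend it to every dimension. Let
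$$\mc C_n=\bigl\{\{i,i+1,i+3\}\mid i\in\ZZ/n\bigr\}$$
be the classical cyclic configuration \cite[\S2.1]{Gru}. As we will check, $\LX\cong\mc C_{10}$.

\begin{thm}\label{thm:dense}
Let $\mc L$ be any $10_3$ configuration, or $\mc C_n$ for any $n\geq 9$. Then $\mc R(\mc L)(\QQ)$ is dense in $\mc R(\mc L)(\RR)$ in the analytic topology.
\end{thm}

The method is not tied to these configurations. Mazur \cite{Maz92} conjectured that on a smooth variety with Zariski-dense rational points, their closure is a union of real connected components. This is false in general \cite{CSS}, but a version of it holds for every $n_3$ configuration.

\begin{thm}\label{thm:spread}
Let $\mc L$ be any $n_3$ configuration. There is a nowhere dense Zariski-closed subset $F\subset\Rreg(\mc L)$ with the following property. If a connected component of $\Rreg(\mc L)(\RR)$ contains one rational point outside $F$, then rational points are dense in that component.
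\end{thm}

It remains to find the first rational point, and for this we use a sign. The \emph{Levi graph} $G$ of $\mc L$ has the points and lines as vertices and the incidences as edges. It is cubic and bipartite, with no cycle of length less than $6$. Let $C=(v_1,\dots,v_m)$ be a cycle in $G$, and let $w_j$ be the third neighbor of $v_j$, called its \emph{leg}. Given a real realization, represent points and lines by vectors in $\RR^3$ and put
\begin{equation}\label{eq:delta}
\delta(C)=(w_1\cdot w_2)(w_2\cdot w_3)\cdots(w_m\cdot w_1).
\end{equation}
This number is nonzero, and its sign does not depend on the representatives. We call $C$ \emph{positive} or \emph{negative} accordingly. A realization is \emph{positive} if all cycles are positive. The sign is a character of $H_1(G,\ZZ)$, so for connected $G$ positivity amounts to $n+1$ sign conditions.

Below, ``almost all'' refers to a proportion, tending to $1$ as $n\to\infty$, of the $n_3$ configurations on $\{1,\dots,n\}$. A \emph{collision} is a coincidence of two points of a line of $\mc L$, or of two lines through a point of $\mc L$.

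\begin{thm}\label{thm:random}
The following hold for almost all $n_3$ configurations $\mc L$.
\begin{enumerate}[label=(\roman*)]
\item Every real realization which is not positive is a limit of rational realizations.
\item The real realizations which are not positive are Zariski-dense in $\Rreg(\mc L)$.
\item A positive realization is also a limit of rational realizations if it can be deformed through regular real placements (Definition~\ref{dfn:placement}) without collisions to a regular placement with exactly one collision.
\end{enumerate}
\end{thm}

(We do not prove analytic density for all $n_3$ configurations; see Remark~\ref{rem:open} for what is left.) The reason the sign matters is that $\delta(C)$ is the determinant of a $2\times2$ matrix whose eigenlines are the ways of drawing $C$ with the rest of the figure held fixed. While the determinant is negative the eigenlines stay real. We can therefore move along a plane cubic until the determinant vanishes, and there the eigenlines are rational. So the real component of the cubic on which we started contains a rational point. The cycle, and with it the elliptic fibration, is chosen to suit the realization.

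In Section~\ref{sec:cubics}, we turn this observation into an approximation criterion. In Section~\ref{sec:cyclic}, we show that $\mc C_n$ has no positive realization and deduce Theorem~\ref{thm:dense}. In Section~\ref{sec:spread}, we show that curves of genus at most one span every regular tangent space, which gives Theorem~\ref{thm:spread}. Section~\ref{sec:random} proves Theorem~\ref{thm:random}.

Throughout, topological statements about real loci refer to the analytic topology. Like Sink, we use Mazur's theorem \cite{Maz77} that a rational torsion point of an elliptic curve over $\QQ$ has order at most $12$. We also use the fact that the even multiples of a non-torsion real point are dense in the identity component of the real locus.

\section{Negative cycles and plane cubics}\label{sec:cubics}
We identify $\PP^2$ with its dual by the dot product, and use the same letter for a vertex of $G$ and for a vector representing its position. In this section $G$ is connected.

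\begin{dfn}\label{dfn:placement}
A \emph{placement} of an induced subgraph $U\subseteq G$ assigns a point of $\PP^2$ to each vertex so that $u\cdot v=0$ for every edge $uv$ of $U$. A \emph{collision} is a pair of distinct vertices with a common neighbor in $G$ and the same position. A placement is \emph{regular} if the equations $u\cdot v=0$ have independent differentials. We write $Y(U)$ for the variety of placements of $U$ without collisions, and $Y=Y(G)$.
\end{dfn}

The variety $V$ is open in $Y$, so it suffices to approximate points of $Y(\RR)$ by points of $Y(\QQ)$. The first lemma is the classical construction sequence, which goes back to Steinitz (see \cite{Gru}, and compare \cite[\S2]{IKK}).

\begin{lem}\label{lem:tower}
Let $U'\subseteq U$ be induced subgraphs such that every component of $U-U'$ has a neighbor outside $U$. Then $Y(U)\to Y(U')$ is a composite of open immersions and Zariski-locally trivial projective bundles over $\QQ$. In particular, if $U\neq G$ and $Y(U)$ is nonempty, then $Y(U)$ is smooth and geometrically irreducible, and its rational points are dense in its real locus.
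\end{lem}
\begin{proof}
Choose $v\in U-U'$ with a neighbor outside $U$. It has $d\leq2$ neighbors in $U$, and their positions are distinct. Hence $Y(U)$ is open in a $\PP^{2-d}$-bundle over $Y(U-v)$. The hypothesis passes to $U-v$, so we conclude by induction. For the last statement take $U'=\emptyset$.
\end{proof}

At a point of $Y$, the three neighbors of a vertex $v$ are pairwise independent vectors of the plane $v^\perp$. They satisfy a relation
\begin{equation}\label{eq:relation}
\sum_{u\sim v}c_{vu}\,u=0,
\end{equation}
unique up to scale, with all coefficients nonzero. For a cycle $C=(v_1,\dots,v_m)$ with legs $w_j$, define
$$\mu(C)=\prod_j\frac{c_{v_jv_{j+1}}}{c_{v_{j+1}v_j}},\qquad M_C(z)=w_m\times(\cdots\times(w_1\times z))\quad(z\in w_m^\perp).$$
As a product over oriented edges, $\mu$ is a character of $H_1(G,\ZZ)$. Weights of this kind appear in \cite{AGPR}. They are closely related to the self-stresses of \cite{BLS}, and Roy \cite{Roy} uses stresses and return maps around cycles to study nilpotents in realization schemes.

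\begin{lem}\label{lem:cycle}
Let $\x\in Y(\CC)$, and let $C$ be a cycle.
\begin{enumerate}[label=(\roman*)]
\item We have $\det M_C=\delta(C)\neq0$ and $M_Cv_m=\lambda v_m$, where $\mu(C)=\lambda^2/\delta(C)$. Thus $\mu(C)$ is the ratio of the eigenvalues, and for real $\x$ it has the sign of $\delta(C)$.
\item Suppose $C$ is induced. The extensions to $G$ of a placement of $G-C$ with $\delta(C)\neq0$ correspond to the eigenlines of $M_C$. If $\x$ is real and $C$ is negative, then $Y(\RR)\to Y(G-C)(\RR)$ is a local homeomorphism at $\x$.
\end{enumerate}
\end{lem}
\begin{proof}
If $w_j\cdot w_{j+1}=0$, then $w_j$ is orthogonal to two neighbors of $v_{j+1}$, so it collides with $v_{j+1}$. Hence $\delta(C)\neq0$. Give $w^\perp$ the area form $(a\times b)/w$. The identity
$$(w\times a)\times(w\times b)=\bigl(w\cdot(a\times b)\bigr)w$$
shows that $z\mapsto w_j\times z$, from $w_{j-1}^\perp$ to $w_j^\perp$, has determinant $w_{j-1}\cdot w_j$. So $\det M_C=\delta(C)$.

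Write $w_j\times v_{j-1}=\lambda_jv_j$, so that $\lambda=\prod\lambda_j$. Then
$$\lambda_{j+1}\,w_j\times v_{j+1}=w_j\times(w_{j+1}\times v_j)=-(w_j\cdot w_{j+1})v_j.$$
Crossing the relation \eqref{eq:relation} at $v_j$ with $w_j$ therefore gives
$$c_{v_jv_{j+1}}/c_{v_jv_{j-1}}=\lambda_j\lambda_{j+1}/(w_j\cdot w_{j+1}).$$
The product over $j$ proves (i).

In any extension as in (ii), the vector $w_j\times v_{j-1}$ is nonzero and so represents $v_j$. The cycle closes exactly when $v_m$ is an eigenvector. A real matrix with negative determinant has two distinct real eigenlines, which vary continuously, and the last assertion follows.
\end{proof}

Now let $H\subset G$ be a \emph{theta}: an induced subgraph consisting of two vertices $u,u'$ joined by internally disjoint paths $P_1,P_2,P_3$, each with an interior vertex. Put $B=Y(G-H)$. If $w_1,\dots,w_r$ are the legs of the interior vertices of $P_k$, listed from $u$ to $u'$, set
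\begin{equation}\label{eq:beta}
a_k=w_1,\qquad a_k'=w_r,\qquad \beta_k(z,z')=z'\cdot\bigl(w_r\times(\cdots\times(w_1\times z))\bigr).
\end{equation}
Assume $Y\neq\emptyset$. For general $b\in B$, consecutive legs have nonzero dot product, so $\beta_k$ has rank $2$, with left kernel $a_k$ and right kernel $a'_k$. Every extension of $b$ satisfies $\beta_k(u,u')=0$ for $k=1,2,3$.

Suppose also that $(a_1,a_2,a_3)$ and $(a'_1,a_2',a_3')$ are bases, and put $L_{kl}(z)=\beta_k(z,a'_l)$. Since $L_{kk}=0$, the position of $u$ lies on the cubic
\begin{equation}\label{eq:cubic}
E_b:\quad \det(L_{kl})=L_{12}L_{23}L_{31}+L_{13}L_{21}L_{32}=0.
\end{equation}
A point of $Y$ over $b$ is recovered from $u$ by taking cross products, so it is rational if $b$ and $u$ are.

For $\{i,j,k\}=\{1,2,3\}$, we call $\overline{a_ka_i}$, $\overline{a_ka_j}$, $\{L_{ki}=0\}$, and $\{L_{kj}=0\}$ the \emph{marked lines} through $a_k$. \emph{A marked line not contained in $E_b$ meets it only in points defined over the field of definition of $b$.} For the first two lines this holds because $a_1,a_2,a_3\in E_b$. On the other two, \eqref{eq:cubic} becomes a product of three linear forms.

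\begin{dfn}
The theta $H$ is \emph{good} if, for all rational $b$ in a nonempty Zariski-open subset of $B$, both triples are bases and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $E_b$ is smooth and has infinitely many rational points;
\item $E_b$ is a curve whose geometric components are all defined over $\QQ$ and birational to $\PP^1$ over $\QQ$.
\end{enumerate}
\end{dfn}

\begin{prp}\label{prp:criterion}
If a good theta contains a cycle which is negative at $\x\in Y(\RR)$, then $\x$ is a limit of points of $Y(\QQ)$.
\end{prp}
\begin{proof}
Say the cycle is $C=P_2\cup P_3$. Let $N$ be a neighborhood of $\x$ on which $C$ is negative. By Lemmas~\ref{lem:cycle}(ii) and~\ref{lem:tower}, the image of $N$ in $B(\RR)$ contains an open set. After moving $\x$ within $N$, we may assume that it lies over a rational point $b$ satisfying (a) or (b).

Keep $b$ fixed and vary the first interior vertex $s$ of $P_1$ in $a_1^\perp$. We view $s$ as a line through $a_1$. The other interior vertices of $P_1$, and in particular the last one $s'$, depend linearly on $s$. Up to a nonzero constant,
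\begin{equation}\label{eq:four}
\delta(C)=(s\cdot a_2)(s\cdot a_3)(s'\cdot a_2')(s'\cdot a_3').
\end{equation}
Substituting $s=a_1\times z$ shows that the zeros are the four marked lines through $a_1$. Let $I$ be the component of their complement in the real pencil which contains the value of $s$ at $\x$. On $I$ we have $\delta(C)<0$, so the eigenline given by $\x$ continues over all of $I$. This gives a continuous path $u(s)\in E_b(\RR)$, with $u(s)$ on the line $s$. Near $\x$ the placements lie in $N$ and the path is injective. It suffices to find a rational point on this small arc.

In case (b), every arc of $E_b(\RR)$ contains rational points. In case (a), let $s$ tend to an end of $I$. Any limit point of $u(s)$ lies on a marked line, so it is rational. The component of $E_b(\RR)$ containing our arc therefore has a rational point. The Jacobian has a rational point of infinite order, so rational points are dense in this component.
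\end{proof}

\section{The cyclic configurations}\label{sec:cyclic}
In this section $\mc L=\mc C_n$ with $n\geq9$. We denote its points by $p_i$ and its lines by $\ell_i=\{p_i,p_{i+1},p_{i+3}\}$. At a point of $Y$, three consecutive points are independent because $\ell_i\neq\ell_{i+1}$. We can thus choose representatives $p_i$ for all $i\in\ZZ$ such that
\begin{equation}\label{eq:rec}
p_{i+3}=p_i+t_ip_{i+1},\qquad \det(p_i,p_{i+1},p_{i+2})=1,\qquad \ell_i=p_i\times p_{i+1},
\end{equation}
with all $t_i\neq0$. The vector $p_{i+n}$ is a multiple of $p_i$.

\begin{lem}\label{lem:hexagon}
At every point of $Y(\RR)$, one of the hexagons
$$C_i=(p_i,\ell_i,p_{i+1},\ell_{i+1},p_{i+2},\ell_{i-1})$$
is negative.
\end{lem}
\begin{proof}
The legs of $C_0$ are $\ell_{-3},p_3,\ell_{-2},p_4,\ell_2,p_{-1}$. By \eqref{eq:rec}, the six factors in \eqref{eq:delta} are
$$t_{-2}t_0,\quad 1,\quad t_{-1}t_1,\quad 1,\quad t_{-1}t_0,\quad 1.$$
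So $C_i$ has the sign of $t_{i-2}t_{i+1}$. Suppose all the $C_i$ are positive. Then the sign of $t_i$ depends only on $i$ modulo $3$. Multiplying the $p_i$ by $3$-periodic signs $\epsilon_i$ preserves the recurrence and replaces $t_i$ by $\epsilon_i\epsilon_{i+1}t_i$. We may therefore assume that all $t_i$ have the same sign.

Use coordinates in the basis $p_0,p_1,p_2$. If the $t_i$ are positive, the recurrence shows that $p_i$ has three positive coordinates for every $i\geq5$. If they are negative, then $p_i=p_{i+3}+|t_i|p_{i+1}$ shows the same for every $i\leq-2$. Both are impossible, as $p_n$ and $p_{-n}$ are multiples of $p_0$.
\end{proof}

\begin{lem}\label{lem:cyclicgood}
If $Y\neq\emptyset$, then $H=C_0\cup C_1$ is a good theta.
\end{lem}
\begin{proof}
The subgraph $H$ is induced. Its three paths join $u=p_2$ to $u'=\ell_0$ through $(\ell_{-1},p_0)$, $(\ell_1,p_1)$, and $(\ell_2,p_3)$, so
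$$(a_1,a_2,a_3)=(p_{n-1},p_4,p_5),\qquad(a'_1,a'_2,a'_3)=(\ell_{n-3},\ell_{n-2},\ell_3).$$
Put $g_{kl}=a_k\cdot a'_l$ and $z_k=z\cdot a'_k$. Then $g_{12}=g_{23}=0$ and $L_{kl}=g_{kl}z_k-g_{kk}z_l$. Define
$$\gamma=1-\frac{g_{13}g_{31}}{g_{11}g_{33}},\qquad\rho=\frac{g_{13}g_{32}g_{21}}{g_{11}g_{22}g_{33}}.$$
We have $\det(g_{kl})=g_{11}g_{22}g_{33}(\gamma+\rho)$. When $\rho(\gamma+\rho)\neq0$, both triples are thus bases, and we may use the coordinates $x=g_{13}z_1/(g_{11}z_3)$ and $y=g_{33}z_2/(g_{32}z_3)$. The cubic \eqref{eq:cubic} becomes
\begin{equation}\label{eq:f}
f=y(1-\gamma-x)+(x-1)(\rho y-x)(1-y)=0.
\end{equation}
With $\xi=y+(1-y)(x-\rho y)$, we have $f=(1-x)\xi-\gamma y$ and
$$(1-y)f=\xi(1-\xi)-y(1-y)(\rho\xi+\gamma).$$
The birational substitution $X=\rho\xi+\gamma$, $\eta=\rho Xy$ now gives
\begin{equation}\label{eq:weierstrass}
\eta^2-\rho X\eta=X(X-\gamma)(X-\gamma-\rho),
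\end{equation}
which contains the point $Q=(\gamma,0)$.

Take $(\gamma,\rho)=(-1,4/3)$. In the coordinates $U=9X$ and $W=27\eta-18X$, we get the elliptic curve $W^2=U^3+10U^2-27U$ with $Q=(-9,18)$. The duplication formula $U(2Q)=(U^2+27)^2/(4W^2)$ gives $U(2Q)=9$ and then $U(4Q)=9/4$. By the Nagell--Lutz theorem, $Q$ has infinite order.

Let $O$ be the Zariski-open set of pairs $(\gamma,\rho)$ for which $\rho(\gamma+\rho)\neq0$, the curve \eqref{eq:weierstrass} is smooth, and $Q$ does not have order at most $12$. It contains $(-1,4/3)$. By Mazur's theorem, condition (a) holds at every rational $b$ mapping to $O$. For $n\geq10$, it thus suffices to show that $(-1,4/3)$ lies in the closure of the image of $B$.

The graph $G-H$ has vertices $p_4,\dots,p_{n-1}$ and $\ell_3,\dots,\ell_{n-2}$. Take $p_4,p_5,p_6$ to be the standard basis, put $\ell_3=(0,1,0)$, and define the remaining vertices by \eqref{eq:rec}, with arbitrary parameters $t_4,\dots,t_{n-4}$. Every point of $B$ is projectively equivalent to such a placement, so general parameters give a point of $B$. If the parameters begin with $1,1,t,s$, then
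\begin{gather*}
p_7=(1,1,0),\quad p_8=(0,1,1),\quad p_9=(t,t,1),\quad p_{10}=(1,1+s,s),\\
\ell_7=(1,-1,1),\quad \ell_8=(1-t,t,-t),\quad \ell_9=(ts-1-s,1-ts,ts).
\end{gather*}
These give Table~\ref{tab:par}. Its last column lists a point at which the $g_{kk}$ are nonzero and $(\gamma,\rho)=(-1,4/3)$. Appending three zeros to the parameters increases $n$ by $3$ without changing the $a_k$ and $a'_k$. This proves the lemma for all $n\geq10$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.7}
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & Parameters & $\gamma$ & $\rho$ & Special point\\
\hline\hline
$10$ & $1,1,t$ & $1+t$ & $\frac{t^2}{1-t}$ & $t=-2$\\
\hline
$11$ & $1,1,t,s$ & $1-t-ts$ & $\frac{(1+s)(1-ts)(1-t)}{ts-1-s}$ & $t=1+\sqrt2,\ s=2\sqrt2-3$\\
\hline
$12$ & $1,1,t,s,0$ & $ts$ & $1+s-ts$ & $t=3/2,\ s=-2/3$\\
\hline
\end{tabular}
\bigskip
\caption{The invariants of the cubic $E_b$ for $n=10,11,12$.}
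\label{tab:par}
\end{table}

For $n=9$ we have $p_8=(0,1,t_5)$, $\ell_6=(-t_4,1,0)$, and $\ell_7=(t_4t_5,-t_5,1)$. Hence $(\gamma,\rho)=(0,1)$ and $f=(x-1)(xy-x-y^2)$, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $\x\in Y(\RR)$. By Lemma~\ref{lem:hexagon} we may rotate the labels so that $C_0$ is negative. Lemma~\ref{lem:cyclicgood} and Proposition~\ref{prp:criterion} then show that $\x$ is a limit of rational points. This proves the theorem for $\mc C_n$, even for drawings with accidental collinearities.

By \cite[Theorem 1.1]{Sink}, analytic density holds for every $10_3$ configuration other than $\LX$, so it remains to identify $\LX$ with $\mc C_{10}$. The map $i\mapsto2^i$ takes the lines of $\mc C_{10}$ to the triples of nonzero residues modulo $11$ with sum zero, and in this form the identification appears in \cite[Example 3.6]{IKK}.

It can also be read off from our equations. The configuration $\mc C_{10}$ is realizable over $\RR$, so $\mc R(\mc C_{10})$ has a component birational to the surface \eqref{eq:weierstrass} given by the first row of Table~\ref{tab:par}. After completing the square and rescaling, this surface is $W^2=U(U^2+AU+D)$, where
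\begin{gather*}
A=t^4-4t^3+4t^2+8t-8,\qquad D=16(1+t)(1-t)^3,\\
A^2-4D=t^5(t^3-8t^2+24t-16).
\end{gather*}
It is an elliptic K3 surface with a $2$-torsion section and reducible fibers $\mathrm I_2,\mathrm I_6,\mathrm I_5,\mathrm I_8$ at $t=-1,1,0,\infty$. The section $U=4(1+t)(1-t)^2$, $W=t^2U$ has height $4-\frac12-\frac43-\frac65-\frac78=\frac{11}{120}$ (see \cite[\S11]{SS}). These curves and the zero section span a lattice of rank $20$ and discriminant $-\frac14(2\cdot6\cdot5\cdot8)\frac{11}{120}=-11$. As $11$ is squarefree, this is the whole N\'eron--Severi lattice. Sink's classification now gives $\mc C_{10}\cong\LX$.
\end{proof}

\section{Spreading rational points}\label{sec:spread}
In this section $\mc L$ is arbitrary. On surfaces, spreading rational points alternately along two elliptic fibrations is a known technique \cite{LMvL,SD}. We show that the Levi graph supplies enough fibrations to move in every direction at every regular point.

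The regular placements of $G$ with at most one collision form a smooth variety of dimension $n$. Let $Y^+$ be the union of its irreducible components which meet $Y$. At a point of $Y^+$ the relations \eqref{eq:relation} are still unique up to scale, and at most one of all the coefficients $c_{vu}$ vanishes.

A tangent vector assigns to each vertex a vector $\dot v$ modulo $v$, with $\dot u\cdot v+u\cdot\dot v=0$ on each edge. We may regard $\dot v$ as a linear form on $v^\perp$ and record it by the numbers $\phi_{vu}=\dot v\cdot u$. The tangent space becomes the space $T$ of \emph{flows}, that is, of solutions to
\begin{equation}\label{eq:flow}
\phi_{vu}=-\phi_{uv},\qquad\sum_{u\sim v}c_{vu}\phi_{vu}=0.
\end{equation}
Let $J$ be a subgraph, not necessarily induced, with $|J|$ vertices and $e(J)$ edges. The space $T_J$ of flows supported on the edges of $J$ is cut out by $|J|$ equations in $e(J)$ unknowns. Call $J$ \emph{independent} if these equations are independent, so that $\dim T_J=e(J)-|J|$. By regularity, $G$ is independent. A \emph{bicycle} is a connected subgraph $J$ without leaves such that $e(J)=|J|+1$.

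\begin{lem}\label{lem:span}
At every point of $Y^+$, the space $T$ is spanned by the lines $T_H$, where $H$ ranges over the independent induced bicycles.
\end{lem}
\begin{proof}
A nonzero maximal minor of the vertex equations gives a spanning subgraph $J_0$ with $2n$ edges and $T_{J_0}=0$. For the $n$ remaining edges $e$, the subgraphs $J_0+e$ are independent, and the lines $T_{J_0+e}$ span $T$. So it suffices to show that $T_J$ lies in the span of the $T_H$ whenever $J$ is independent and $e(J)=|J|+1$. We use induction on $|J|$.

The components of $J$ are independent, and only one carries a nonzero flow. The equation at a leaf is nontrivial and forces zero flow on its edge. We may thus discard the other components and the leaves, and assume that $J$ is a bicycle. If it is induced, we are done. Otherwise add a chord to get an independent subgraph $J'$ with $\dim T_{J'}=2$. It has four vertices of degree $3$, and the others have degree $2$.

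For each $v$ of degree $2$, the subspace $T_{J'-v}$ has codimension at most $1$ in $T_{J'}$. A nonzero flow lying in all these subspaces would be supported on four vertices, hence on a forest. At two leaves of that forest, \eqref{eq:flow} would force a coefficient $c_{vu}$ to vanish, which is impossible. So $T_{J'}$ is the sum of two lines $T_{J'-v}$ and $T_{J'-v'}$. The graphs $J'-v$ and $J'-v'$ have one more edge than vertices, so they are independent. They are smaller than $J$, and the induction is complete.
\end{proof}

For an induced bicycle $H$, let $Y_H\subseteq Y^+$ be the open set where $H$ is independent. Let $\pi_H$ be the map from $Y_H$ which forgets the vertices of $H$. Its target is the variety of regular placements of $G-H$, which is smooth of dimension $n-1$. The kernel of $\mathrm d\pi_H$ is $T_H$, so $\pi_H$ is smooth of relative dimension $1$.

\begin{lem}\label{lem:fiber}
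There is a nowhere dense Zariski-closed set $F_H\subset Y_H$ such that, for every $\y\in Y_H(\QQ)\smallsetminus F_H$, rational points are dense in the connected component of the real fiber of $\pi_H$ through $\y$.
\end{lem}
\begin{proof}
We first show that the component $\Gamma$ of the fiber through a point of $Y\cap Y_H$ has geometric genus at most $1$. Let $u,u'$ be the vertices of degree $3$ in $H$. Near our point, the other vertices of $H$ are determined by cross products. Each of the three branches of $H$ then imposes one equation, given by a bilinear form as in \eqref{eq:beta}, or by the dot product if the branch is a single edge.

If all three branches join $u$ to $u'$, the equations are $\beta_k(u,u')=0$. The linear forms $\beta_k(u,-)$ are given by the three neighbors of $u'$, so they have rank $2$. Hence $\Gamma$ is birational to a component of the plane cubic defined by their determinant. Otherwise $H$ consists of two cycles joined by a path, and the equations are
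$$\beta_1(u,u)=\beta_2(u',u')=\beta_3(u,u')=0.$$
Since the fiber has dimension $1$, the curve $\Gamma$ lies in a product of two lines or smooth conics, where it has bidegree at most $(2,2)$. In both cases the genus is at most $1$.

Now treat each irreducible component of $Y_H$ separately. After shrinking the base, it is open in a smooth projective family of curves. By Stein factorization we may assume that the fibers are geometrically connected, of genus $0$ or $1$. Put the discarded fibers in $F_H$. A curve of genus $0$ with a rational point is $\PP^1$, so suppose the genus is $1$. Choose a relatively ample line bundle $\mc A$, of degree $d$ on fibers. Then $\psi(\y)=\mc O(d\y)\otimes\mc A^{-1}$ defines a finite map to the relative Jacobian. Add to $F_H$ the locus where $\psi$ has order at most $12$, which is finite in each fiber. For rational $\y\notin F_H$, Mazur's theorem shows that $\psi(\y)$ has infinite order. The translates of $\y$ by its even multiples are dense in the real component of $\y$.
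\end{proof}

Let $F^+$ be the union of the Zariski closures in $Y^+$ of the finitely many sets $F_H$.

\begin{prp}\label{prp:spread}
The closure $Z$ of $Y^+(\QQ)\smallsetminus F^+$ in $Y^+(\RR)$ is a union of connected components.
\end{prp}
\begin{proof}
Let $\y\in Y_H(\QQ)\smallsetminus F^+$. The irreducible component of the fiber through $\y$ meets $F^+$ in a finite set. By Lemma~\ref{lem:fiber}, the connected component of the real fiber through $\y$ therefore lies in $Z$. As $\pi_H$ is a submersion, passing to limits shows that $Z\cap Y_H(\RR)$ is a union of connected components of real fibers.

Let $\x\in Z$. By Lemma~\ref{lem:span}, there are $H_1,\dots,H_n$ whose lines $T_{H_i}$ span the tangent space at $\x$. Near $\x$, choose nonvanishing vector fields tangent to the fibers of the $\pi_{H_i}$, with local flows $\Phi_i$. These preserve $Z$. By the inverse function theorem, the points $\Phi_1^{s_1}\cdots\Phi_n^{s_n}(\x)$ fill a neighborhood of $\x$. So $Z$ is open as well as closed.
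\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
The product $\Rreg(\mc L)\times\mathrm{PGL}(3)$ is open in $Y^+$. Let $F$ be the set of points of $\Rreg(\mc L)$ whose whole orbit lies in $F^+$. It is closed and nowhere dense. A rational point outside $F$ lifts to a rational point outside $F^+$. Since $\mathrm{PGL}(3,\RR)$ is connected, Proposition~\ref{prp:spread} applies.
\end{proof}

\section{Almost all configurations}\label{sec:random}
To use Proposition~\ref{prp:criterion} without equations, we need a way of recognizing good thetas. The following test involves only two of the three paths and the end legs of the third. We again take $G$ connected and $Y$ nonempty.

\begin{lem}\label{lem:cross}
Let $H$ be a theta. Suppose that for general $b\in B$ both triples $(a_k)$ and $(a'_k)$ are bases, the four marked lines through $a_2$ are distinct, and so are those through $a_3$. If the cross-ratios $\chi_2,\chi_3\in\QQ(B)$ of these quadruples are algebraically independent, then $H$ is good.
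\end{lem}
\begin{proof}
The line $L_{21}=0$ differs from $L_{23}=0$ and contains neither $a_1$ nor $a_3$. So $L_{21}$ does not divide $L_{12}L_{23}L_{31}$, and the cubic form \eqref{eq:cubic} is nonzero.

Suppose that the generic cubic $E$ over $K=\QQ(B)$ is smooth, and take $a_1$ as its origin. Assume that $E(K)$ is torsion. Projection from $a_2$ is the quotient by an involution $P\mapsto Q-P$ with $Q\in E(K)$. Up to a M\"obius transformation it is $P\mapsto X(P-Q')$, where $2Q'=Q$ and $X$ is the coordinate on a Weierstrass model over the algebraic closure of $\QQ(j(E))$. The marked lines are the images of points of $E(K)$. Hence $\chi_2$ is a cross-ratio of values of $X$ at torsion points, and so is algebraic over $\QQ(j(E))$. The same holds for $\chi_3$, a contradiction. Thus $E(K)$ has a point of infinite order. Its specializations have order greater than $12$ on a nonempty open set, so (a) holds by Mazur's theorem.

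Suppose instead that the generic cubic is singular, and let $b$ be general and rational. A geometrically integral singular cubic is parameterized over $\QQ$ from its singular point. In the remaining cases, the components of $E_b$ are lines and at most one smooth conic. Suppose a line $\Lambda\subset E_b$ is not defined over $\QQ$. Then $E_b$ contains at most one rational line, so three of the marked lines through $a_2$ meet $\Lambda$ in rational points. But $\Lambda$ has at most one rational point, which must then be $a_2$. By symmetry it is also $a_3$, a contradiction. Finally, a conic component is defined over $\QQ$ and meets some marked line in a rational point. So (b) holds.
\end{proof}

Let $C$ be an induced cycle, and let $K_0$ be a component of the graph induced on the vertices at distance at least $3$ from $C$. From each $v\in C$ there are four non-backtracking walks of length $3$ whose first step goes to the leg of $v$. We call $v$ \emph{clear} if all four end in $K_0$.

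\begin{prp}\label{prp:clear}
An induced cycle with five consecutive clear vertices lies in a theta satisfying the hypotheses of Lemma~\ref{lem:cross}.
\end{prp}
\begin{proof}
Let $v_0,\dots,v_4$ be clear. Each leg $w_0,\dots,w_4$ has one neighbor on $C$ and two \emph{outer} neighbors at distance $2$ from $C$. Each outer neighbor has its other two neighbors in $K_0$, so the ten outer neighbors are distinct. Choose an outer neighbor $a_1$ of $w_1$ and an outer neighbor $a_1'$ of $w_4$. Let $K$ be the connected subgraph induced on $K_0$, $w_1$, $w_4$, and the eight other outer neighbors.

Put $u=v_1$ and $u'=v_4$. Let $P_1$ join them through a shortest path in $K$ from $w_1$ to $w_4$. Let $P_2=(v_1,v_2,v_3,v_4)$, and let $P_3$ be the rest of $C$. These paths form an induced subgraph $H$. The notation $a_1,a_1'$ agrees with \eqref{eq:beta}, and $a_2=w_2$, $a_2'=w_3$, $a_3=w_0$.

Let $U'=G-C-K$. By Lemma~\ref{lem:tower}, the map $Y(G-C)\to Y(U')$ is dominant, and it factors through $B$. The graph $U'$ contains the legs of all interior vertices of $P_2$ and $P_3$, and $a_1,a_2,a_3,a_1',a_2'$ are isolated vertices of it. So on $B$ these five points are general, independently of each other and of the remaining legs of $P_2$ and $P_3$. In particular, both triples are bases.

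The lines $L_{21}=0$ and $L_{23}=0$ are distinct because $\beta_2$ has rank $2$, and they do not depend on $a_1$ or $a_3$. Hence the four marked lines through $a_2$ are distinct. The same argument applies at $a_3$. If $a_1$ alone varies, then among these eight lines only $\overline{a_2a_1}$ and $\overline{a_3a_1}$ move, and they move independently. So $\chi_2$ and $\chi_3$ are algebraically independent.
\end{proof}

\begin{lem}\label{lem:random}
For almost all $n_3$ configurations, the Levi graph $G$ is connected and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every induced cycle of length at most $2\operatorname{diam}G$ has five consecutive clear vertices, for a suitable $K_0$.
\item Deleting a vertex and its three neighbors leaves $G$ connected.
\end{enumerate}
\end{lem}
\begin{proof}
We use the pairing model, in which $3n$ half-edges on one side are matched at random with $3n$ on the other. The probability of having no cycle of length less than $6$ stays bounded away from $0$ (see \cite{MWW}), and conditioning on this event gives a uniformly random configuration. We claim that with probability tending to $1$:
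\begin{enumerate}[label=(\arabic*)]
\item every set $S$ of at most $n$ vertices has at least $|S|/12$ edges leaving it;
\item every set $S$ of at most $\sqrt n$ vertices spans at most $(1+\epsilon)|S|$ edges, where $\epsilon=1/200$.
\end{enumerate}
By \cite[Theorem 4]{BDH}, the second eigenvalue $\lambda_2$ of a random cubic bipartite graph is at most $2\sqrt2+o(1)$ with probability tending to $1$. Edge expansion is at least $(3-\lambda_2)/2$, which gives (1). For (2), put $r=\lceil(1+\epsilon)s\rceil$. The expected number of sets of size $s\leq\sqrt n$ spanning at least $r$ edges is at most
$$\binom{2n}{s}\binom{9s^2}{r}n^{-r}\leq\bigl(\kappa\,(s/n)^\epsilon\bigr)^s$$
for an absolute constant $\kappa$. The sum over $s$ tends to $0$.

By (1), $G$ is connected with diameter $O(\log n)$. Moreover, for any $S$, the components of $G-S$ with at most $n$ vertices have at most $36|S|$ vertices in total.

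For (i), let $C$ have length $m$, and let $S$ consist of the vertices within distance $2$ of $C$. Take $K_0$ to be the largest component of $G-S$, and put $S'=G-K_0$. Then $|S'|=O(\log n)$. Let $\partial$ be the number of edges leaving $S'$. They all start at distance $2$ from $C$. So there are at least $\partial/2$ vertices at distance $2$, and at least $\partial/4$ at distance $1$. By (2),
$$\partial=3|S'|-2e(S')\geq(1-2\epsilon)\left(m+\tfrac34\partial\right),$$
which gives $\partial>3.8\,m$. Each of these edges ends at least one of the $4m$ walks in the definition of clear vertices. Hence fewer than $m/5$ vertices fail to be clear, and (i) follows.

For (ii), let $S$ be the four deleted vertices. If $G-S$ is disconnected, it has a component $A$ with at most $144$ vertices, joined to $S$ by some number $k$ of edges. Then $A\cup S$ spans $3+(3|A|+k)/2$ edges. As it has fewer than $200$ vertices, (2) bounds this by $|A|+4$. So $|A|+k\leq2$, which is impossible in a cubic graph.
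\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $G$ be as in Lemma~\ref{lem:random}. Given a nontrivial character of $H_1(G,\ZZ)$, take a shortest cycle on which it is nontrivial. This cycle has no shortcut in $G$, since a shortcut would write its class as a sum of shorter cycles. It is thus induced and has length at most $2\operatorname{diam}G$, so Proposition~\ref{prp:clear} applies to it.

(i) Let $\x\in Y(\RR)$ have a negative cycle. Applying the above to the sign of $\mu$, we find a negative cycle in a good theta. Proposition~\ref{prp:criterion} shows that $\x$ is a limit of rational points.

(ii) Let $\x$ be a regular complex realization. If $\mu$ were trivial, we could scale the relations so that $c_{uv}=c_{vu}$. Then $\sum c_{uv}\,\mathrm d(u\cdot v)=0$, contrary to regularity. Conversely, any such dependence makes $\mu$ trivial, so realizations with a negative cycle are regular.

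Choose a shortest cycle $C$ with $\mu(C)\neq1$, and a theta $H\supset C$ as in Proposition~\ref{prp:clear}. Since $M_C$ has distinct eigenvalues, the irreducible component of $Y$ through $\x$ dominates $Y(G-C)$, and hence $B$. Let $O$ be a nonempty Zariski-open subset of this component. Over a general real $b$, the positions of $u$ in $O$ fill a dense open subset of some component $\Gamma$ of $E_b$. The curve $\Gamma$ is not $\overline{a_2a_3}$, where two neighbors of $u$ would collide. So we may assume that it is not a line through $a_2$, the case of $a_3$ being the same.

As in \eqref{eq:four}, $\delta(P_1\cup P_3)$ has four distinct simple zeros on the real pencil through $a_2$, so it is negative on an interval. All but finitely many lines in this interval come from points of $O$ over $b$. These points are real by Lemma~\ref{lem:cycle}(ii). Hence $O$ contains a real point with a negative cycle.

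(iii) The deformation lies in one connected component of $Y^+(\RR)$. By Proposition~\ref{prp:spread} and the proof of (i), it suffices to find a point of $Y(\RR)$ with a negative cycle near its endpoint $\y$. Let $p,p'$ be the vertices which collide at $\y$, represented by the same vector. Let $\ell$ be their common neighbor and $q$ its third neighbor. Then $c_{\ell q}$ is the only coefficient vanishing at $\y$, and $K=G-\{\ell,p,p',q\}$ is connected.

We construct a tangent vector with $\dot p=0$ and $\dot p'=q$. For any $\dot q$, the three linearized equations on the edges at $\ell$ can be solved for $\dot\ell$. The remaining equations, on the edges meeting $K$, are to be solved for the velocities in $K$. A vector in the cokernel of this linear system is proportional to $(c_{vu})_{u\sim v}$ at each $v\in K$. If a nonzero one exists, it is therefore unique up to scale and has no zero entry. So there is at most one solvability condition. It involves $\dot q$ nontrivially, because the two neighbors of $q$ in $K$ have distinct positions. We choose $\dot q$ to satisfy it.

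Along a real path in $Y^+$ with this tangent vector, $p$ and $p'$ separate to first order. Hence $c_{\ell q}$ changes sign at $\y$, while the other coefficients do not. A cycle through the edge $\ell q$ is then negative on one side of $\y$, as required.
\end{proof}

\begin{rem}\label{rem:open}
For almost all configurations, a real realization which is not a limit of rational ones must thus be non-regular, or else lie in a component of $Y^+(\RR)$ on which every cycle is positive and no collision occurs. We do not know whether such components exist. For a configuration outside the range of Lemma~\ref{lem:random}, Theorem~\ref{thm:spread} and Propositions~\ref{prp:criterion} and~\ref{prp:clear} still apply, but we have not shown that some negative cycle lies in a good theta whenever a negative cycle exists.
\end{rem}

\begin{thebibliography}{AGPR24}

\bibitem[AGPR24]{AGPR} N. Affolter, M. Glick, P. Pylyavskyy, and S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, Selecta Math. (N.S.) \textbf{30} (2024).

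\bibitem[BLS+24]{BLS} L. Berman, S. Lundqvist, B. Schulze, B. Servatius, H. Servatius, K. Stokes, and W. Whiteley, \emph{Projective rigidity of point-line configurations in the plane}, arXiv:2407.17836.

\bibitem[BDH22]{BDH} G. Brito, I. Dumitriu, and K. D. Harris, \emph{Spectral gap in random bipartite biregular graphs and applications}, Combin. Probab. Comput. \textbf{31} (2022), 229--267. Numbering as in arXiv:1804.07808.

\bibitem[CSS97]{CSS} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, and P. Swinnerton-Dyer, \emph{Double fibres and double covers: paucity of rational points}, Acta Arith. \textbf{79} (1997), 113--135.

\bibitem[Gr\"u09]{Gru} B. Gr\"unbaum, \emph{Configurations of points and lines}, Grad. Stud. Math., vol. 103, Amer. Math. Soc., 2009.

\bibitem[IKK+25]{IKK} K. Isham, N. Kaplan, S. Kimport, R. Lawrence, L. Peilen, and M. Weinreich, \emph{Configurations of 10 points and their incidence varieties}, arXiv:2507.09829.

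\bibitem[LMvL10]{LMvL} A. Logan, D. McKinnon, and R. van Luijk, \emph{Density of rational points on diagonal quartic surfaces}, Algebra Number Theory \textbf{4} (2010), 1--20.

\bibitem[Maz77]{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Maz92]{Maz92} B. Mazur, \emph{The topology of rational points}, Experiment. Math. \textbf{1} (1992), 35--45.

\bibitem[MWW04]{MWW} B. D. McKay, N. C. Wormald, and B. Wysocka, \emph{Short cycles in random regular graphs}, Electron. J. Combin. \textbf{11} (2004), R66.

\bibitem[Roy26]{Roy} B. Roy, \emph{Sparse point-line incidence systems: realizability, universality, and nilpotence}, arXiv:2612.08355.

\bibitem[SS10]{SS} M. Sch\"utt and T. Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. \textbf{60} (2010), 51--160.

\bibitem[Sin23]{Sink} E. Sink, \emph{Line configurations and K3 surfaces}, arXiv:2312.07542.

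\bibitem[Stu91]{Stu} B. Sturmfels, \emph{Computational algebraic geometry of projective configurations}, J. Symbolic Comput. \textbf{11} (1991), 595--618.

\bibitem[SW90]{SW} B. Sturmfels and N. White, \emph{All $11_3$ and $12_3$-configurations are rational}, Aequationes Math. \textbf{39} (1990), 254--260.

\bibitem[SD13]{SD} P. Swinnerton-Dyer, \emph{Density of rational points on certain surfaces}, Algebra Number Theory \textbf{7} (2013), 835--851.

\end{thebibliography}

\end{document}
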